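\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Homogenization of forced fractional mean curvature flow]
{Lipschitz Bounds for Forced Fractional Mean Curvature Flow and Application to
Periodic and Random Homogenization.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fronts which move by fractional mean curvature under a positive
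oscillating force. We prove a Lipschitz bound, uniform in time, for the level set
equation when the radius of the ball whose curvature balances the force is a
contraction as a function of the position. This is the nonlocal form of the
coercivity condition of Lions and Souganidis. We deduce that the motion
homogenizes, at an algebraic rate, in periodic media and in random media with a
finite range of dependence, in every dimension and for every order of the
curvature. For periodic media which are invariant in some directions we find the
optimal constant in the coercivity condition. In particular, and in contrast with
the classical flow, a positive force does not ensure homogenization in the plane.
\end{abstract}

\maketitle

\section{Introduction}

A front which crosses a heterogeneous medium is expected to move, on large
scales, with a speed that depends only on its normal. To prove this one has to
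exclude that different parts of the front travel at different speeds. The usual
tool is a Lipschitz bound for the level set function which does not deteriorate
in time. For geometric motions such a bound is delicate, because the equation is
degenerate and grows only linearly in the gradient.

For the classical mean curvature flow in $\R^n$ with a force $c>0$ the question
has been much studied. Lions and Souganidis~\cite{LS} obtained the Lipschitz
bound, and periodic homogenization, under the condition
$\inf\,(c^2-(n-1)|Dc|)>0$. Armstrong and Cardaliaguet~\cite{AC} treated random
media with a finite range of dependence under the same condition. Caffarelli and
Monneau~\cite{CM} showed that $c>0$ is enough in periodic media if $n=2$, but not
if $n\ge3$, and Feldman~\cite{Fe} extended the planar result to random media. We
also mention~\cite{GK} on head and tail speeds, \cite{J1,J2} on laminar media and
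rates of convergence, and the recent work~\cite{FI} on sparse obstacles.

Less is known when the tension of the front comes from long range interactions.
Effective speeds and pinning have been studied for linearized models, in which the
front is a graph and its curvature is replaced by a fractional
Laplacian~\cite{DB,DST}. There are also homogenization theorems for densities of
dislocations~\cite{FIM,MP}. For a single front moving by the fractional mean
curvature of~\cite{CRS,CS,Im}, Imbert~\cite{Im} constructed the level set flow
with a space dependent force. As far as we know, the existence of an effective
speed for this flow has remained open, even for periodic forces in the plane.

This is the problem considered here. We fix $n\ge2$ and $s\in(0,1)$ and study
\begin{equation}\label{eq}
\partial_t u=|Du|\,\big(c(x)-H[u](x,t)\big)\quad\mbox{in }\R^n\times(0,+\infty),
\end{equation}
together with its rescaled version
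\begin{equation}\label{eqeps}
\partial_t u^\eps=|Du^\eps|\,\big(c(x/\eps)-\eps^sH[u^\eps](x,t)\big),
\qquad u^\eps(\cdot,0)=u_0 .
\end{equation}
Here $H[u](x,t)=H(\{z: u(x+z,t)\ge u(x,t)\})$, and
\[
H(E)=\lim_{\delta\to0}\int_{|z|>\delta}
\frac{\mathbf 1_{E^c}(z)-\mathbf 1_E(z)}{|z|^{n+s}}\,dz
\]
is the fractional mean curvature of $E$ at the origin. The two equations are
related by $u^\eps(x,t)=\eps u(x/\eps,t/\eps)$.

Suppose that $c$ depends on $k$ of the variables, where $k=n$ is allowed. Let
$R(x)$ be the radius of the cylinder over a $k$-dimensional ball whose fractional
mean curvature equals $c(x)$. Our coercivity condition is $\Lip(R)<1$. For the
classical curvature one has $R=(k-1)/c$, and this is the condition of~\cite{LS}.
Under this assumption we prove the uniform Lipschitz bound
(Theorem~\ref{teolip}), the existence of correctors (Proposition~\ref{propper}),
and the homogenization of~\eqref{eqeps} at an algebraic rate, both in periodic
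media and in random media with a finite range of dependence
(Theorem~\ref{teohom}). For every $k<n$ the threshold is optimal: periodic
homogenization can fail with $\Lip(R)$ arbitrarily close to $1$
(Theorem~\ref{teoopt}). The case $n=2$, $k=1$ shows that the planar theorem
of~\cite{CM} is false for every $s\in(0,1)$.

The Lipschitz bound is proved by the weak Bernstein method of Barles~\cite{Ba},
in which one doubles the variables instead of differentiating the equation.
Barles, Ley and Topp~\cite{BLT} adapted the method to L\'evy--It\^o operators. As
they do, we compare the nonlocal terms at the two points jump by jump, and
integrate the difference only where it is positive. In~\cite{BLT} the result is an
error, which a superlinear Hamiltonian absorbs. Equation~\eqref{eq} has no such
term, so the curvature must produce a gain. In the local case the gain comes from
the Cauchy--Schwarz inequality for the principal curvatures. We replace it by
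Lemma~\ref{lemakey}, which says that the fractional mean curvature is convex under
Minkowski addition with a convex set. This lemma is an equality for balls, which
explains why the constants are sharp.

In random media we follow the strategy of~\cite{AC}: a martingale estimate for
arrival times, followed by approximate additivity. The additional difficulty is
that remote parts of the front contribute directly to the curvature. It is handled
by a quantitative local comparison principle (Proposition~\ref{proplocal}), which
also replaces the perturbed test function argument.

We do not decide the borderline case $\Lip(R)=1$. When $k=n$, we show that the
threshold is optimal for the Lipschitz bound, but not that it is optimal for
homogenization. No attempt is made to optimize the rate.

\bigskip
\noindent{\bf Notation and plan of the paper.}
We write $B_r(x)$ for open balls, $B_r=B_r(0)$,
$\langle x\rangle=(1+|x|^2)^{1/2}$ and $x=(x',x'')\in\R^k\times\R^{n-k}$. We set
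$K(A)=\int_A|z|^{-n-s}dz$. If $\Pi$ is an open half-space with $0\in\partial\Pi$,
the symmetry of $K$ gives
\begin{equation}\label{Hhalf}
H(E)=2K(\Pi\setminus E)-2K(E\setminus\Pi)
\end{equation}
as soon as one of the two terms is finite. Let $D\subset\Pi$ be open and convex,
and suppose that it meets the ray of direction $e\in\Sp\cap\Pi$ in the segment
$(0,\ell(e))e$. Then
\begin{equation}\label{Hchord}
H(D)=\frac2s\int_{\Sp\cap\Pi}\ell(e)^{-s}\,de .
\end{equation}
Thus the cylinder $\{|x'|<r\}$ has curvature $\omega_kr^{-s}$, where
\begin{equation}\label{omega}
\omega_k=\frac1s\int_{\Sp}\Big(\frac{|e'|^2}{2|e_1|}\Big)^sde,
\qquad 0<\omega_1<\dots<\omega_n .
\end{equation}
A \textsl{tangent ball} is an open ball with the origin on its boundary. If $E$
contains a tangent ball $B$ of radius $r$, then
\begin{equation}\label{Hball}
H(E)=\omega_nr^{-s}-2K(E\setminus B)=-H(E^c).
\end{equation}

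Section~\ref{seccomp} contains the comparison results and Section~\ref{seclip}
the Lipschitz bound. Homogenization is proved in Section~\ref{sechom} and the
counterexamples are built in Section~\ref{secopt}. Two technical lemmas are left
to the Appendix.

\section{Comparison results and their consequences.}\label{seccomp}

The following assumption is in force throughout.

\medskip
\noindent{\bf (C)} \textsl{The function $c$ is Lipschitz continuous and
$0<c_0\le c\le c_1$.}
\medskip

The letter $C$ denotes constants depending on the \textsl{data}. These are $n$,
$s$, $c_0$, $c_1$, a bound for $\Lip(c)$, and later the numbers $\theta$ and $P$
of Sections~\ref{seclip} and~\ref{sechom}.

An upper semicontinuous $u$ is a \textsl{subsolution} of~\eqref{eq} if, whenever
$\phi$ is smooth and $u-\phi$ has a local maximum at $(x,t)$ with $t>0$,
\[
\partial_t\phi\le|D\phi|\,\big(c(x)-H(E)\big),\qquad
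E=\{z:u(x+z,t)\ge u(x,t)\}.
\]
The right-hand side is read as $0$ if $D\phi(x,t)=0$. Otherwise $E$ misses a
tangent ball, so that $H(E)\in(-\infty,+\infty]$. \textsl{Supersolutions} are
defined symmetrically, with the set $\{z:u(x+z,t)>u(x,t)\}$. This is the notion
of~\cite{Im}: it implies Definition~1 there, and it follows from the equivalent
Definition~2 by letting the splitting radius tend to zero.

\subsection{Well-posedness.}
We take the following facts from~\cite[Sections 3 and 4]{Im}.

\begin{prop}\label{propImbert}
Let $c$ be Lipschitz, and let $g$ be bounded and Lipschitz.
\begin{itemize}
\item[(a)] If $u$ is a bounded subsolution and $v$ a bounded supersolution on some
time interval, and $u(\cdot,0)\le g\le v(\cdot,0)$, then $u\le v$.
\item[(b)] There is a bounded continuous solution with initial datum $g$.
\item[(c)] Composition with a continuous nondecreasing function preserves
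subsolutions and supersolutions.
\item[(d)] The upper half-relaxed limit of a locally bounded sequence of
subsolutions is a subsolution, and symmetrically for supersolutions.
\end{itemize}
\end{prop}

Our barriers will be smooth families $(G_t)$ of closed sets with outward normal
velocity at most $c(x)-H(G_t-x)$. Then $\mathbf 1_{G_t}$ is a subsolution. Indeed,
the space-time gradient of a test function vanishes off the boundary, and on the
boundary it is a nonnegative multiple of the inner normal. Open sets with the
opposite inequality give supersolutions.

\begin{lema}\label{lemabasic}
Every Lipschitz function $g$, bounded or not, is the initial datum of a unique
continuous solution $u$, and {\rm(a)} holds without boundedness. There are
$\varrho(t)=C(t+t^{1/(1+s)})$ and $\rho_0\ge1$, depending only on $n,s,c_0,c_1$,
such that the following holds.
\begin{itemize}
\item[(i)] The value $u(x,t)$ lies between the minimum and the maximum of $g$ on
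$\bar B_{\varrho(t)}(x)$, and $|u(x,t+h)-u(x,t)|\le\Lip(g)\varrho(h)$.
\item[(ii)] If $g\ge a$ on $\bar B_\rho(x)$ with $\rho\ge\rho_0$, then
$u(\cdot,t)\ge a$ on $\bar B_{\rho+c_0t/2}(x)$.
\item[(iii)] If $g\in C^2$ and $|Dg|,|D^2g|\le M$, then $|\partial_tu|\le CM$. If
$g(x)=p\cdot x$, then $c_0|p|\le\partial_tu\le c_1|p|$.
\item[(iv)] For fixed $c_0,c_1$ and bounded $\Lip(g)$, the map $(c,g)\mapsto u$ is
continuous for locally uniform convergence.
\item[(v)] Let $\tilde u$ be the solution with datum $g$ and force $\tilde c$. If
$\tilde c(x)=c(x)$ whenever $u(x,t)\in[a,b]$ for some $t\le T$, then $u$ and
$\tilde u$ have the same truncation to $[a,b]$ up to time $T$.
\end{itemize}
\end{lema}

\begin{proof}
Let first $g$ be bounded. A ball whose radius solves $r'=-c_1-\omega_nr^{-s}$ is a
subsolution, and its complement is a supersolution. It survives beyond time $t$ if
$r(0)=\varrho(t)$ and $C$ is large. A ball with $r'=c_0/2$ is a subsolution if
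$r\ge\rho_0$ and $\omega_n\rho_0^{-s}\le c_0/2$. We compare these barriers with
relabellings of $u$ which rise from $0$ to $1$ on a short interval of levels. This
gives (ii) and the first part of (i). The second part follows by comparing
$u(\cdot,\cdot+h)$ with $u\pm\Lip(g)\varrho(h)$.

For general $g$, consider the solutions issued from the truncations of $g$ to
$[-N,N]$. By (a) and (c) they are truncations of one another, and by (i) they are
locally independent of $N$ for $N$ large. This defines $u$. Comparison, (i) and
(ii) extend by truncation.

In (iii), the level set of $g$ through a point where $Dg=p\ne0$ lies between two
opposite tangent balls of radius $|p|/M$. Hence $|p|\,|H|\le\omega_nM$, and
$g-CMt$ and $g+CMt$ are a subsolution and a supersolution. For linear $g$ we use
$g+c_0|p|t$ and $g+c_1|p|t$. We conclude by comparing $u$ with its time
translates.

For (iv), let $(c_j,g_j)\to(c,g)$ and $\eta>0$. For large $j$ we have
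$c_j\le c+\eta\langle x\rangle$. By (d), the upper half-relaxed limit of the
solutions is a subsolution for the force $c+\eta\langle x\rangle$, and hence for
$c$. Likewise the lower limit is a supersolution. Both take the datum $g$ by (i),
so they equal $u$.

In (v), the truncation of $u$ is locally constant near the points where
$c\ne\tilde c$. It therefore solves the equation with force $\tilde c$, and
uniqueness applies.
\end{proof}

\subsection{A local comparison principle.}
We fix for the rest of the paper
\[
m_0=\frac1s+\frac{1+s}{1-s},\qquad m=2m_0+2 .
\]

\begin{prop}\label{proplocal}
For each $L\ge1$ there is $C_L\ge1$, depending on $L$ and the data, with the
following property. Let $u,v$ be solutions of~\eqref{eq} which are $L$-Lipschitz
in $x$, let $T\ge1$ and $\Lambda=(C_LT)^m$. If $u(\cdot,0)\le v(\cdot,0)$ in
$B_\Lambda(x_0)$, then
\[
u(x_0,t)\le v(x_0,t)+1\quad\mbox{for all }t\in[0,T].
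\]
\end{prop}

\begin{proof}
We take $x_0=0$ and suppose that the conclusion fails at a time $t_0\le T$. After
subtracting a constant and truncating, we may assume that $0\le u,v\le1$,
$u(0,t_0)=1$ and $v(0,t_0)=0$. Set
\[
\alpha=\frac1{C_LT},\qquad\beta=\alpha^m=\frac1\Lambda,\qquad\eta=\frac1{4T}.
\]
Then $u(\cdot,0)\le v(\cdot,0)+\beta\langle\cdot\rangle$ in $\R^n$. In this proof
$C$ may depend on $L$, but not on $C_L$ or $T$. We shall show that
$\eta\le C\alpha$, which is absurd if $C_L$ is large.

\medskip
\noindent 1.- \textsl{Doubling of variables.} The function
\[
u(x,t)-v(y,t')-\frac{|x-y|^2}{2\alpha}-\frac{(t-t')^2}{2\sigma}
-\beta\langle x\rangle-\eta t
\]
attains its maximum over $\R^{2n}\times[0,\infty)^2$ at some point $(x,y,t,t')$.
The maximum is at least $1/2$, so $|t-t'|\le\sqrt\sigma$. If $t$ or $t'$ were
zero, the maximum would be at most $L^2\alpha/2+L\varrho(\sqrt\sigma)$. Hence
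$t,t'>0$ for small $\alpha$ and $\sigma$.

Let $p=(x-y)/\alpha$ and $q=\beta x/\langle x\rangle$, so that $|p|\le L$ and
$|q|\le\beta$. Let
\[
E=\{z:u(x+z,t)\ge u(x,t)\},\qquad F=\{z:v(y+z,t')>v(y,t')\}.
\]
The two viscosity inequalities give
\begin{equation}\label{loc1}
\eta\le|p+q|\,\big(c(x)-H(E)\big)-|p|\,\big(c(y)-H(F)\big).
\end{equation}
Comparing the maximum with the value at $(x+z,y+\tilde z,t,t')$, we find that
\begin{equation}\label{loc2}
z\in E\ \mbox{ and }\
p\cdot(\tilde z-z)>\frac{|\tilde z-z|^2}{2\alpha}+q\cdot z+\frac\beta2|z|^2
\quad\Longrightarrow\quad\tilde z\in F .
\end{equation}
Sets related in this way are the subject of Lemma~\ref{lemashear}. Put
$\mu=\alpha^{(1+s)/(1-s)}$.

\medskip
\noindent 2.- \textsl{The case $|p|\le\mu$.} Here $|p+q|\le2\mu$. By~\eqref{loc1}
and Lemma~\ref{lemashear}(i),
\[
\eta\le C\mu+C\mu^{1-s}\alpha^{-s}\le C\alpha .
\]

\noindent 3.- \textsl{The case $|p|>\mu$.} We apply Lemma~\ref{lemashear}(ii) with
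$\rho=\alpha^{-1/s}$ and $\zeta=3\beta\rho/\mu=3\alpha^{m_0+2}$. Its hypotheses
hold for small $\alpha$, because $\alpha\beta=\alpha^{2m_0+3}$. The radius
$r=\alpha|p|$ satisfies $r^{-s}\le\alpha^{-m_0}$. With the number $h$ given by the
lemma, \eqref{loc1} yields
\[
\eta\le L|c(x)-c(y)|+\beta(c_1+|h|)+C(\zeta r^{-s}+\rho^{-s})\le C\alpha,
\]
since $|x-y|\le L\alpha$ and $|h|\le Cr^{-s}$.
\end{proof}

\section{Lipschitz bounds - a geometric Bernstein method.}\label{seclip}

For $1\le k\le n$, the coercivity condition reads as follows.

\medskip
\noindent{\bf (LS$_k$)} \textsl{The force depends only on $x'\in\R^k$, and the
critical radius
\[
R(x)=\big(\omega_k/c(x)\big)^{1/s}
\]
satisfies $\Lip(R)\le\theta$ for some $\theta\in(0,1)$.}
\medskip

Equivalently, $\omega_k^{1/s}|Dc|\le\theta s\,c^{1+1/s}$ almost everywhere. This
is not a smallness condition on the oscillation of $c$. For instance, every large
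multiple of a force satisfying (C) satisfies (LS$_n$).

\begin{teo}\label{teolip}{\bf (Lipschitz bound)}
Assume {\rm(C)} and {\rm(LS$_k$)}. Let $u$ be the solution of~\eqref{eq} with an
$L_0$-Lipschitz datum $g$, and suppose that $u(\cdot,t)\le g+Mt$ for some $M\ge0$
and all $t\ge0$. Then
\[
|u(x,t)-u(y,t)|\le C(L_0+M)\,|x-y|\quad\mbox{for all }x,y\in\R^n,\ t\ge0 .
\]
If $k=n$, the Lipschitz constant is at most
$\max\big\{L_0,\frac{(1+s)M}{s(1-\theta)c_0}\big\}$.
\end{teo}

By Lemma~\ref{lemabasic}(iii), the theorem applies to every datum with bounded
first and second derivatives.

\begin{proof}
Truncation preserves the hypotheses, so we may assume that $u$ is bounded. By
comparison,
\begin{equation}\label{timeup}
u(x,t+h)\le u(x,t)+Mh\quad\mbox{for }h\ge0 .
\end{equation}

\noindent 1.- \textsl{Choice of the norm.} For $\kappa\in[0,1]$ and $q\ne0$ let
\[
\gamma(z)=\big(|z'|^2+\kappa^2|z''|^2\big)^{1/2},\qquad
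Q(\kappa,q)=\frac1s\int_{\Sp}\Big(\frac{\gamma(e)^2}{2|q\cdot e|}\Big)^sde .
\]
If $k=n$ we put $\kappa=1$ and $\vartheta=\theta$. If $k<n$ we put
$\vartheta=\sqrt\theta$. Since $s<1$, the function $Q$ is continuous, and
$Q(0,(q',0))=\omega_k|q'|^{-s}$ by~\eqref{omega}. For $k<n$ we can therefore fix
$\kappa>0$, depending on the data, such that
\begin{equation}\label{kappa}
Q(\kappa,q)\le\omega_k(\vartheta|q'|)^{-s}
\quad\mbox{if }\tfrac12\le|q'|\le1\mbox{ and }|q''|\le\kappa .
\end{equation}
Let
\[
M_*=\frac{(1+s)M}{s(1-\vartheta)c_0}.
\]
We take any $L>\max\{L_0,M_*\}$ if $k=n$, and any $L>2\max\{L_0/\kappa,M_*\}$ if
$k<n$. It suffices to prove that $u(x,t)-u(y,t)\le L\gamma(x-y)$. We suppose that
this is false.

\medskip
\noindent 2.- \textsl{Doubling of variables.} For some $\eta>0$, the supremum of
\[
\Phi=u(x,t)-u(y,t')-L\gamma(x-y)-\frac{(t-t')^2}{2\sigma}-\eta t
\]
over $\R^{2n}\times[0,\infty)^2$ is bounded below by a positive number independent
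of $\sigma$.

For each $\sigma$ we may assume that the supremum is attained. Indeed, along a
maximizing sequence, $x_j-y_j$, $t_j$ and $t_j'$ are bounded. We replace $(c,g)$
by a locally uniform limit of the translates $(c,g)(\cdot+x_j)$. By
Lemma~\ref{lemabasic}(iv), the new solution is the limit of the translates of $u$.
It satisfies the same hypotheses and bounds, and it attains the same supremum.

Let $(x,y,t,t')$ be a maximum point. Then $(t-t')^2\le4\sigma\|u\|_\infty$. If
$x=y$, $t=0$ or $t'=0$, we have $\Phi\le L_0\varrho(|t-t'|)$, by
Lemma~\ref{lemabasic}(i) and $L\gamma\ge L_0|\cdot|$. These cases are therefore
excluded for $\sigma$ small. Set
\[
\delta=\gamma(y-x),\quad\xi=\frac{y-x}\delta,\quad q=(\xi',\kappa^2\xi''),\quad
p=-Lq,\quad a=\frac{t-t'}\sigma,
\]
so that $p=LD\gamma(x-y)$. Maximality in $t'$ and~\eqref{timeup} give $a\le M$.
With $V=a/|p|$ and
\[
E=\{z:u(x+z,t)\ge u(x,t)\},\qquad F=\{z:u(y+z,t')>u(y,t')\},
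\]
the viscosity inequalities imply
\begin{equation}\label{visc}
H(E)\le c(x)-V,\qquad H(F)\ge c(y)-V,\qquad V\le M/|p| .
\end{equation}
Let $D$ be the open ellipsoid $\{w:\gamma(w+\delta\xi)<\delta\}$, which has the
origin on its boundary. If $z\in E$ and $w\in D$, maximality gives
\[
u(y+z+w,t')-u(y,t')\ge u(x+z,t)-u(x,t)+L\big(\delta-\gamma(w+\delta\xi)\big)>0 .
\]
Thus $E+D\subset F$. Moreover $0\in E$ and $0\notin F$.

\medskip
\noindent 3.- \textsl{Estimate of the curvature terms.} The inclusion just found
forces a definite gap between $H(E)$ and $H(F)$.

\begin{lema}\label{lemakey}
Let $D$ be a bounded open convex set with $0\in\partial D$ which contains a
tangent ball. Let $E,F$ be Borel sets with $0\in E$, $0\notin F$ and
$E+D\subset F$. Then, for every $\lambda\in(0,1)$,
\begin{equation}\label{key}
H(F)\le\lambda^{1+s}H(E)+(1-\lambda)^{1+s}H(D).
\end{equation}
\end{lema}

We prove the lemma before going on. Let $\Pi\supset D$ be the open half-space
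tangent to $D$ at $0$. We have $D\subset F$ and $E\cap(-D)=\emptyset$. Hence
$K(\Pi\setminus F)$ and $K(E\setminus\Pi)$ are finite, and~\eqref{Hhalf} applies
to both sets. Since $\lambda^{1+s}\le1$, it is enough to show that
\begin{align}
K(\Pi\setminus F)&\le\lambda^{1+s}K(\Pi\setminus E)
+(1-\lambda)^{1+s}K(\Pi\setminus D),\label{key1}\\
K(F\setminus\Pi)&\ge K(E\setminus\Pi).\label{key2}
\end{align}
We argue on each line through the origin. Fix $e\in\Sp\cap\Pi$, let $\ell=\ell(e)$
be as in~\eqref{Hchord}, and let $0<\tau<\ell$, so that $\tau e\in D$. Put
\[
I_E=\{r>0:re\notin E\},\qquad I_F=\{r>0:re\notin F\}.
\]
Then $I_F\subset[\ell,\infty)$ and $I_F-\tau\subset I_E$. Therefore
\[
\int_{I_F}\frac{dr}{r^{1+s}}\le\lambda^{1+s}\int_{I_E}\frac{dr}{r^{1+s}}
+\int_{I_F}\Big(\frac1{r^{1+s}}-\frac{\lambda^{1+s}}{(r-\tau)^{1+s}}\Big)dr .
\]
The last integrand is positive exactly when $r>\tau/(1-\lambda)$. Its integral
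over that half-line is
\[
\frac1s\Big(\frac{1-\lambda}\tau\Big)^s
-\frac{\lambda^{1+s}}s\Big(\frac{1-\lambda}{\lambda\tau}\Big)^s
=(1-\lambda)^{1+s}\,\frac{\tau^{-s}}s .
\]
Letting $\tau\to\ell$ and integrating in $e$, we obtain~\eqref{key1}.

Now let $r>0$ and $-re\in E$. Then $r\ge\ell$ and $-(r-\tau)e\in F$. Since
$(r-\tau)^{-1-s}\ge r^{-1-s}$, integration in $r$ and $e$ gives~\eqref{key2}. The
lemma is proved.

\medskip
\noindent 4.- \textsl{Curvature of the ellipsoid.} We claim that there is $d>0$
such that
\begin{equation}\label{claimd}
H(D)\le\omega_kd^{-s},\qquad R(y)\le R(x)+\vartheta d,\qquad|p|>M_* .
\end{equation}
If $k=n$, then $D$ is a ball of radius $d=|x-y|$ and $|p|=L$, so the claim holds.

Let $k<n$. The equation is invariant under translations in $x''$, so $u$ is
$L_0$-Lipschitz in $x''$. Hence $L\kappa^2|\xi''|=|p''|\le L_0$, which gives
$\kappa|\xi''|\le1/2$. As $\gamma(\xi)=1$, it follows that $1/2\le|\xi'|\le1$,
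$|q''|\le\kappa$ and $|p|\ge L/2>M_*$. The chords of $D$ have length
$\ell(e)=2\delta|q\cdot e|/\gamma(e)^2$. By~\eqref{Hchord} and~\eqref{kappa},
\[
H(D)=\delta^{-s}Q(\kappa,q)\le\omega_kd^{-s}\quad\mbox{with }d=\vartheta|x'-y'| .
\]
Finally $R(y)-R(x)\le\theta|x'-y'|=\vartheta d$.

\medskip
\noindent 5.- \textsl{Conclusion.} Let $\rho=R(x)+d$ and $\lambda=R(x)/\rho$. Then
\[
\lambda^{1+s}c(x)+(1-\lambda)^{1+s}\omega_kd^{-s}=\omega_k\rho^{-s}.
\]
Inserting~\eqref{visc} and~\eqref{claimd} in~\eqref{key}, we get
\[
c(y)-\omega_k\rho^{-s}\le(1-\lambda^{1+s})V\le(1+s)(1-\lambda)\frac M{|p|}.
\]
On the other hand $R(y)/\rho\le1-(1-\vartheta)(1-\lambda)$ by~\eqref{claimd}, so
that
\[
c(y)-\omega_k\rho^{-s}=c(y)\big(1-(R(y)/\rho)^s\big)
\ge c_0\,s\,(1-\vartheta)(1-\lambda).
\]
Together these inequalities give $|p|\le M_*$, which contradicts~\eqref{claimd}.
\end{proof}

\begin{remark}
Let $E$ be smooth and bounded, with outer normal $\nu$, and let its curvature at
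$x\in\partial E$ be $h>0$. Take for $D$ a small ball in Lemma~\ref{lemakey},
optimize in $\lambda$, and use the first variation of $H$ recalled
in~\cite[Section 2]{CSV}. This gives
\[
2\int_{\partial E}\frac{1-\nu(x)\cdot\nu(y)}{|x-y|^{n+s}}\,d\mathcal H^{n-1}(y)
\ge s\,\omega_n^{-1/s}\,h^{1+1/s},
\]
with equality for balls. A bound for the curvature in terms of this integral was
proved for convex sets in~\cite[Section 4]{CSV}. We shall not use this remark.
\end{remark}

\section{Application: homogenization in periodic and random media.}\label{sechom}

In this section we make one of the following two assumptions.

\medskip
\noindent{\bf (Per)} \textsl{The force satisfies {\rm(C)} and {\rm(LS$_k$)} for
some $k$, and is $P\Z^n$-periodic for some $P>0$.}

\medskip
\noindent{\bf (Ran)} \textsl{The force has law $\PP$ on the set $\Omega$ of
functions satisfying {\rm(C)} and {\rm(LS$_n$)} with given $c_0,c_1,\theta$. The
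measure $\PP$ is invariant under translations, and $\F(U)$ and $\F(U')$ are
independent whenever $\dist(U,U')\ge1$.}
\medskip

Here $\F(U)$ is the $\sigma$-algebra generated by the values $c(x)$, $x\in U$, and
$\Omega$ has the topology of locally uniform convergence.

Let $w_p$ be the solution of~\eqref{eq} with datum $p\cdot x$, and set
$z_p(x,t)=w_p(x,t)-p\cdot x$. We have $w_{\lambda p}=\lambda w_p$ for
$\lambda\ge0$. By Lemma~\ref{lemabasic}(iii) and Theorem~\ref{teolip},
\begin{equation}\label{planar}
c_0|p|\le\partial_tw_p\le c_1|p|,\qquad|Dw_p|\le C|p| .
\end{equation}
We apply Proposition~\ref{proplocal} around a point $x$ to the solutions
$w_p-p\cdot x$ and $w_q-q\cdot x\pm1$. For $|p|,|q|\le1$ and $t\ge1$ it gives
\begin{equation}\label{pq}
|z_p(x,t)-z_q(x,t)|\le2\quad\mbox{if }|p-q|\le(Ct)^{-m}.
\end{equation}

\subsection{The cell problem in periodic media.}

\begin{prop}\label{propper}
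Assume {\rm(Per)}. For each $p\in\R^n$ there is a unique number $\bar c(p)$ such
that
\begin{equation}\label{perflat}
|z_p(x,t)-t\,\bar c(p)|\le C|p|\quad\mbox{for all }x\in\R^n,\ t\ge0 .
\end{equation}
Moreover there is a periodic Lipschitz function $\chi_p$ such that
$p\cdot x+\chi_p(x)+t\,\bar c(p)$ solves~\eqref{eq}.
\end{prop}

\begin{proof}
The function $z_p(\cdot,t)$ is periodic, so its oscillation is at most $C|p|$
by~\eqref{planar}. By comparison, its maximum is subadditive in $t$ and its
minimum is superadditive. Divided by $t$, the two have a common limit $\bar c(p)$,
and $t\,\bar c(p)$ lies between them. This proves~\eqref{perflat}.

The functions $g_T=\inf_{t\ge T}\,(w_p(\cdot,t)-t\,\bar c(p))$ are equi-Lipschitz,
and $g_T-p\cdot x$ is periodic and uniformly bounded. As $T\to\infty$ they
increase uniformly to a function $g$. By comparison, the solution issued from
$g_T$ is at most $g_{T+h}+h\,\bar c(p)$ at time $h$. Hence the solution $u$ issued
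from $g$ satisfies $u(\cdot,h)\le g+h\,\bar c(p)$. It follows that
$u(\cdot,t)-t\,\bar c(p)-p\cdot x$ is nonincreasing in $t$. It is periodic,
bounded by~\eqref{perflat} and comparison, and equi-Lipschitz by
Theorem~\ref{teolip}. Its uniform limit $\chi_p$ has the required property by
stability.
\end{proof}

\subsection{Planar fronts in random media.}
Here we assume (Ran) and fix $p$ with $|p|=1$. For $r\ge0$, let $T_r$ be the
unique time such that $w_p(0,T_r)=r$. The proof of the next lemma adapts the
martingale argument of~\cite{AC}.

\begin{lema}\label{lemafluct}
For all $r\ge0$ and $\lambda>0$,
\[
\PP\big(|T_r-\EE T_r|>\lambda\big)\le C\exp\Big(-\frac{\lambda^2}{C(1+r)}\Big).
\]
\end{lema}

\begin{proof}
1.- \textsl{Evolution of compact sets.} Let $u,v$ be continuous solutions, and
suppose that $u(\cdot,0)\to-\infty$ at infinity. If the inclusion
$\{u\ge0\}\subset\{v\ge0\}$ holds at $t=0$, then it holds at all times. Indeed,
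given $b>0$, there is $a>0$ such that the compact set $\{u(\cdot,0)\ge-a\}$ lies
in the open set $\{v(\cdot,0)>-b\}$. Truncate $1+u/a$ and $2+v/b$ to $[0,1]$. A
Lipschitz function fits between their initial values, so comparison gives
$\{u\ge0\}\subset\{v\ge-b\}$. We then let $b\to0$.

For a compact set $A$ we may thus define $\E_t(A)=\{u(\cdot,t)\ge0\}$, where $u$
has any Lipschitz datum $g$ with $\{g\ge0\}=A$ and $g\to-\infty$ at infinity. The
maps $\E_t$ preserve inclusions and form a semigroup. With $\rho_1=\rho_0+1$ and
$A\ne\emptyset$, let
\[
\tau(A)=\inf\{t\ge0:\ 0\in\E_t(A+\bar B_{\rho_1})\}.
\]
By Lemma~\ref{lemabasic}(ii) and (iv), $\tau(A)$ is a bounded Borel function of
$c$, and
\begin{equation}\label{taulip}
\tau(A')\le\tau(A)\le\tau(A')+2b/c_0\quad\mbox{if }A\subset A'\subset A+\bar B_b .
\end{equation}
The solution with datum $\rho_1-\dist(\cdot,A)$ is at least $1$ on
$A+\bar B_{\rho_0}$ at all times. By Lemma~\ref{lemabasic}(v), $\tau(A)$ depends
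only on the values of $c$ on $\{\dist(\cdot,A)\ge1\}$. By Lemma~\ref{lemameas},
$\tau(A)$ is therefore independent of $\F(A)$.

\medskip
\noindent 2.- \textsl{Approximation by large balls.} For $N$ large, let $u$ be the
solution with datum $g(x)=N-\langle x-(N+r)p\rangle$. The constants below do not
depend on $N$ or $r$. By Theorem~\ref{teolip}, $|Du|\le C$. The sets $\{g\ge a\}$
with $a\le N/2$ are balls of radius at least $\rho_0$, and $|Dg|\ge1/2$ outside
them. So Lemma~\ref{lemabasic}(ii) gives $u(\cdot,h)\ge\min\{g+c_0h/4,N/2\}$. By
relabelling and comparison,
\begin{equation}\label{growth}
u(\cdot,t+h)\ge\min\{u(\cdot,t)+c_0h/4,\ N/2\}.
\end{equation}
Hence the compact sets $E_t=\{u(\cdot,t)\ge0\}$ increase with $t$. From the
Lipschitz bound, \eqref{growth} and Lemma~\ref{lemabasic}(i), we get for $b\ge0$
\begin{equation}\label{Egrowth}
E_t+\bar B_b\subset E_{t+Cb},\qquad E_{t+1}\subset E_t+\bar B_{\varrho(1)}.
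\end{equation}
Let $T=\min\{t:0\in E_t\}$. Since $g(0)\ge-r-1$, we have $T\le C(1+r)$. As
$N\to\infty$, $g\to p\cdot x-r$ locally uniformly. So $T\to T_r$ for every $c$, by
Lemma~\ref{lemabasic}(iv) and~\eqref{planar}. It is therefore enough to prove the
estimate for $T$.

\medskip
\noindent 3.- \textsl{The filtration.} For an integer $j\ge0$, let $S_j$ be the
union of the closed unit lattice cubes which meet $E_j+\bar B_1$. It takes
finitely many values, and it is a Borel function of $c$ by
Lemma~\ref{lemabasic}(iv). The set $S_0$ is deterministic.

For each $c$ there is $a>0$ such that $\{u(\cdot,j)\ge-a\}\subset S_j$.
By~\eqref{growth}, $\{u(\cdot,t)\ge-a\}\subset S_j$ for all $t\le j$. By
Lemma~\ref{lemabasic}(v), any force which agrees with $c$ on $S_j$ produces the
same sets $S_0,\dots,S_j$. Lemma~\ref{lemameas} then shows that each event
$\{S_0=A_0,\dots,S_j=A_j\}$ belongs to $\F(A_j)$. Let
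$\mathcal G_j=\sigma(S_0,\dots,S_j)$ and $\bar\tau(A)=\EE\,\tau(A)$. By Step 1,
\begin{equation}\label{markov}
\EE\big[\tau(S_j)\mid\mathcal G_j\big]=\bar\tau(S_j).
\end{equation}

\noindent 4.- \textsl{Conclusion.} Let $J=\min\{j:0\in S_j\}$. By~\eqref{Egrowth},
$E_j\subset S_j+\bar B_{\rho_1}\subset E_{j+C}$. Hence $|J-T|\le C$ and
$|\tau(S_j)-(T-j)_+|\le C$. We write $J=\min\{J,j\}+(J-j)_+$, where the first term
is $\mathcal G_j$-measurable. By~\eqref{markov}, the martingale
$M_j=\EE[J\mid\mathcal G_j]$ satisfies
\[
|M_j-\min\{J,j\}-\bar\tau(S_j)|\le C .
\]
By~\eqref{Egrowth}, $S_j\subset S_{j+1}\subset S_j+\bar B_C$. So~\eqref{taulip}
gives $|M_{j+1}-M_j|\le C$. Finally $M_0=\EE J$, and $M_j=J$ for $j\ge C(1+r)$.
Azuma's inequality yields the estimate for $J$, and hence for $T$.
\end{proof}

\begin{prop}\label{propran}
Assume {\rm(Ran)} and let $|p|=1$. There is a deterministic number $\bar c(p)$
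such that, for all $x\in\R^n$ and $t\ge1$,
\[
\PP\big(|z_p(x,t)-t\,\bar c(p)|>Ct^{2/3}\big)\le C\exp(-t^{1/3}/C).
\]
\end{prop}

\begin{proof}
By~\eqref{planar}, $r\mapsto\EE T_r$ is an increasing bijection of $[0,\infty)$,
and its inverse $\varphi$ satisfies $c_0t\le\varphi(t)\le c_1t$. For
$r=\varphi(t)$ we have $|z_p(0,t)-\varphi(t)|\le c_1|T_r-\EE T_r|$.
Lemma~\ref{lemafluct} and stationarity give, for $t\ge1$ and $0\le t'\le2t$,
\begin{equation}\label{conc}
\PP\big(|z_p(x,t')-\varphi(t')|>t^{2/3}\big)\le C\exp(-t^{1/3}/C).
\end{equation}
Let $t$ be large, $0\le t'\le t$ and $\Lambda=(C_Lt)^m$, where $L$ is the constant
in~\eqref{planar}. By a union bound, there is a force for which the event
in~\eqref{conc} occurs neither at $(0,t')$, nor at $(0,t+t')$, nor at any $(x,t)$
with $x\in\Z^n\cap B_{\Lambda+\sqrt n}$. For this force,
\[
|w_p(x,t)-p\cdot x-\varphi(t)|\le Ct^{2/3}\quad\mbox{in }B_\Lambda .
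\]
We apply Proposition~\ref{proplocal} to $w_p(\cdot,t+\cdot)$ and
$w_p+\varphi(t)\pm Ct^{2/3}$, and evaluate at $(0,t')$. We obtain
\[
|\varphi(t+t')-\varphi(t)-\varphi(t')|\le Ct^{2/3}.
\]
After enlarging $C$, this holds for all $t\ge1$ and $0\le t'\le t$. Consequently
the limit $\varphi_\infty(t)=\lim_j2^{-j}\varphi(2^jt)$ exists, it is additive,
and $|\varphi(t)-\varphi_\infty(t)|\le Ct^{2/3}$ for $t\ge1$. A nonnegative
additive function is linear, so $\varphi_\infty(t)=t\,\bar c(p)$. We conclude
by~\eqref{conc}.
\end{proof}

\subsection{Convergence to the effective motion.}
In the random case we extend $\bar c$ to $\R^n$ by positive homogeneity. In both
cases $c_0|p|\le\bar c(p)\le c_1|p|$. Combining~\eqref{pq} with
Proposition~\ref{propper} or~\ref{propran}, we get
$|\bar c(p)-\bar c(q)|\le Ct^{-1/3}$ whenever $|p|,|q|\le1$ and
$|p-q|\le(Ct)^{-m}$. Thus $\bar c$ is locally H\"older continuous with exponent
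$1/(3m)$.

Moreover, for all large integers $T$,
\begin{equation}\label{flat}
|z_p(x,T)-T\,\bar c(p)|\le C|p|\,T^{2/3}
\quad\mbox{for all }p\in\R^n,\ |x|\le T^{8m}.
\end{equation}
Under (Per) this follows from~\eqref{perflat}. Under (Ran) it holds almost surely.
Indeed, by homogeneity, \eqref{planar} and~\eqref{pq}, it suffices to check it at
polynomially many pairs $(p,x)$ with $|p|=1$. Proposition~\ref{propran} and the
Borel--Cantelli lemma then apply.

\begin{teo}\label{teohom}{\bf (Homogenization)}
Assume {\rm(Per)} or {\rm(Ran)}, and in the second case exclude a $\PP$-null set
of forces. For every bounded Lipschitz $u_0$, the solution $u^\eps$
of~\eqref{eqeps} converges locally uniformly, as $\eps\to0$, to the viscosity
solution of
\[
\partial_t\bar u=\bar c(D\bar u)\quad\mbox{in }\R^n\times(0,+\infty),
\qquad\bar u(\cdot,0)=u_0 .
\]
If $u_0\in C^2_b(\R^n)$, there is $C$, depending on the data and on
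$\|u_0\|_{C^2}$, such that for all sufficiently small $\eps$
\[
|u^\eps(x,t)-\bar u(x,t)|\le C\,\eps^{1/(15m)}\,(1+|x|+t)
\quad\mbox{for all }x\in\R^n,\ t\ge0 .
\]
\end{teo}

\begin{proof}
We fix a force for which~\eqref{flat} holds. Both evolutions are nonexpansive in
the supremum norm, so it suffices to prove the second assertion. In this proof $C$
may depend on $\|u_0\|_{C^2}$. The data $\eps^{-1}u_0(\eps\,\cdot)$ have first and
second derivatives bounded uniformly in $\eps\le1$. By Lemma~\ref{lemabasic}(iii)
and Theorem~\ref{teolip}, the functions $u^\eps$ are bounded and Lipschitz in
$(x,t)$, uniformly in $\eps$. The same is true of $\bar u$. Set
\[
\delta=\eps^{1/2},\qquad T=\lfloor\eps^{-1/(5m)}\rfloor,\qquad h=\eps T\le\delta .
\]
For $\eta>0$, let $(x,y,t,t')$ be a maximum point over
$\R^{2n}\times[0,\infty)^2$ of
\[
\Psi=u^\eps(x,t)-\bar u(y,t')-\frac{|x-y|^2+(t-t')^2}{2\delta}
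-\delta\langle y\rangle-\eta t .
\]
The quantities $p=(x-y)/\delta$ and $a=(t-t')/\delta$ are bounded by $C$, and
$|x|\le C/\delta$.

Suppose first that $t\ge h$ and $t'>0$. As $\bar u$ is a supersolution,
\begin{equation}\label{super}
a\ge\bar c\big(p-\delta y/\langle y\rangle\big)
\ge\bar c(p)-C\delta^{1/(3m)}\ge\bar c(p)-CT^{-1/3}.
\end{equation}
By maximality, for every $z\in\R^n$,
\[
u^\eps(x+z,t-h)\le u^\eps(x,t)+p\cdot z-(a+\eta)h+\frac{|z|^2+h^2}{2\delta}.
\]
Let $L$ bound the Lipschitz constants of $u^\eps$ and $w_p$, and let
$\Lambda=(C_LT)^m\le C\eps^{-1/5}$. For $|z|\le\eps\Lambda$ the last term is at
most $C\eps^{11/10}\le\eps$. We rescale and apply Proposition~\ref{proplocal}
around $x/\eps$, starting from time $(t-h)/\eps$. This gives
\[
u^\eps(x,t)\le u^\eps(x,t)-(a+\eta)h+\eps\,z_p(x/\eps,T)+2\eps .
\]
Since $|x/\eps|\le C\eps^{-3/2}\le T^{8m}$ for small $\eps$, \eqref{flat} yields
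$a+\eta\le\bar c(p)+CT^{-1/3}$. Together with~\eqref{super}, we get
$\eta\le C'T^{-1/3}$, with $C'$ independent of $\eta$ and $\eps$.

We now choose $\eta=2C'T^{-1/3}$. Then $t<h$ or $t'=0$, so that $t,t'\le C\delta$
and $\max\Psi\le C\delta$. Hence, at every point,
\[
u^\eps(x,t)-\bar u(x,t)\le C\delta+\delta\langle x\rangle+\eta t
\le C\eps^{1/(15m)}(1+|x|+t).
\]
The opposite inequality follows in the same way, with $\bar u(y,t')-u^\eps(x,t)$
in place of the first two terms of $\Psi$.
\end{proof}

\section{Optimality of the coercivity condition.}\label{secopt}

As in the three-dimensional example of~\cite{CM}, we trap a fast finger inside a
cylinder. Since a strip has positive fractional curvature, the construction now
works in the plane too.

\begin{teo}\label{teoopt}{\bf (Failure of homogenization)}
Let $1\le k\le n-1$ and $\theta>1$. There is a periodic force $c=c(x')$ satisfying
{\rm(C)} and $\Lip\big((\omega_k/c)^{1/s}\big)\le\theta$ with the following
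property. For $u_0(x)=-\arctan x_n$, no sequence of solutions of~\eqref{eqeps}
with $\eps\to0$ converges locally uniformly.
\end{teo}

\begin{proof}
Fix $b\in(0,1)$ such that $R_*=\theta(1-b)>1$. For $P\ge8$ and $\rho\in(0,1)$, to
be chosen in this order, let $d(x)=\dist(x',P\Z^k)$ and
\begin{equation}\label{Rex}
R=\min\big\{R_*,\ \max\{\rho,\ \theta(d-b)\}\big\},\qquad c=\omega_kR^{-s}.
\end{equation}
Then $c=\omega_k\rho^{-s}$ where $d\le b$, and $c=c_*:=\omega_kR_*^{-s}<\omega_k$
where $d\ge1$.

\medskip
\noindent 1.- \textsl{A slow supersolution.} The set $Z=\{d<1\}$ is a union of
unit cylinders at mutual distance at least $P-2$. Its curvature is therefore at
least $\omega_k-2K(\R^n\setminus B_{P-2})$. We fix $P$ so that this number exceeds
$c_*$.

Let $f=+\infty$ on $[0,1]$. On $(1,\infty)$ let $f$ be smooth and nonincreasing,
with $f(r)=1/(r-1)$ for $r\le2$ and $f(r)=0$ for $r\ge3$. The open set
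$G=\{x_n<f(d(x))\}$ has a smooth boundary, on which $c=c_*$. In $\{x_n>1\}$ it
coincides with $\{d<1+1/x_n\}$. So $G-he_n\to Z$ locally smoothly as
$h\to+\infty$. The tails of $K$ are small, so the curvatures converge as well, and
uniformly by periodicity. Hence there is $h_0$ such that the curvature of $G$
exceeds $c_*$ on $\partial G\cap\{x_n\ge h_0\}$.

The rest of $\partial G$ is compact modulo the translations which preserve $G$.
There the curvature is bounded, and the component $\nu_n$ of the outer normal has
a positive lower bound. Since $\nu_n>0$ everywhere, there is $V_0>0$ such that
\[
V_0\,\nu_n(x)\ge c_*-H(G-x)\quad\mbox{for all }x\in\partial G .
\]
Thus $G+tV_0e_n$ is a supersolution, and $V_0$ does not depend on $\rho$.

\medskip
\noindent 2.- \textsl{A fast subsolution.} Choose $\rho$ so small that
$V_1=\omega_k\rho^{-s}-\omega_nb^{-s}>V_0$. The balls $\bar B_b((tV_1-2)e_n)$ stay
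in $\{d\le b\}$ and have normal velocity at most $V_1$. They form a subsolution.

\medskip
\noindent 3.- \textsl{Conclusion.} Let $w$ solve~\eqref{eq} with datum $-x_n$. By
uniqueness, $w+x_n$ does not depend on $x_n$. At $t=0$, the truncation of $w$ to
$[0,1]$ lies between the indicator functions of the two barriers, so it does at
all times. Therefore $w((tV_1-2)e_n,t)\ge1$ and $w(3e_1+tV_0e_n,t)\le0$. That is,
\[
w(0,t)\ge tV_1-1,\qquad w(3e_1,t)\le tV_0 .
\]
Since $u^\eps(x,t)=\arctan(\eps w(x/\eps,t/\eps))$, we get
$u^\eps(0,1)\ge\arctan(V_1-\eps)$ and $u^\eps(3\eps e_1,1)\le\arctan V_0$. This
excludes locally uniform convergence.
\end{proof}

\begin{remark}
Theorem~\ref{teolip} fails for $\theta>1$ and every $k\le n$. Take $d(x)=|x'|$
in~\eqref{Rex}, with $\rho$ small. The cylinders $\{|x'|\le r\}$ then evolve by
$r'=\omega_k(R(r)^{-s}-r^{-s})$, and $r_*=\theta b/(\theta-1)$ is an attracting
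equilibrium. For the datum $-\langle x'\rangle$, the level sets in a whole
interval of levels converge to $\{|x'|=r_*\}$. So the solution has no modulus of
continuity which is uniform in time.
\end{remark}

\appendix
\section{}

The first lemma was used in Proposition~\ref{proplocal}.

\begin{lema}\label{lemashear}
Let $\alpha,\beta\in(0,1]$ and $p,q\in\R^n$ with $|q|\le\beta$. Let $E,F$ be Borel
sets satisfying~\eqref{loc2}, with $0\in E$ and $0\notin F$.
\begin{itemize}
\item[(i)] If $p\ne0$, then $H(F)\le\omega_n(\alpha|p|)^{-s}$. If $p+q\ne0$, then
$H(E)\ge-\omega_n(\alpha|p+q|/2)^{-s}$.
\item[(ii)] Let $p\ne0$, $r=\alpha|p|$ and $\rho\ge1$. Suppose that
\[
3\beta\rho/|p|\le\zeta\le1/10,\qquad\zeta^2<\alpha\beta\le\zeta/2 .
\]
Then there is a number $h$ such that, with $C=C(n,s)$,
\[
|h|\le Cr^{-s},\qquad h\le H(E),\qquad H(F)\le h+C(\zeta r^{-s}+\rho^{-s}).
\]
\end{itemize}
\end{lema}

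\begin{proof}
Taking $z=0$ in~\eqref{loc2}, we see that $F$ contains the tangent ball
$B=\{p\cdot z>|z|^2/(2\alpha)\}$, of radius $\alpha|p|$. Taking $\tilde z=0$, we
see that $E$ misses the tangent ball $B^-=\{-(p+q)\cdot z>|z|^2/\alpha\}$, of
radius $\alpha|p+q|/2$. Now (i) follows from~\eqref{Hball}.

For (ii), define on $B_\rho$ the map
\[
\Gamma(z)=z+\big(q\cdot z+\beta|z|^2\big)\frac p{|p|^2}.
\]
We have $|D\Gamma-I|\le\zeta$. So $\Gamma$ is injective,
$|\Gamma(z)-z|\le\zeta|z|$, and
\begin{equation}\label{KGamma}
K(\Gamma(A))\ge(1-\zeta)^n(1+\zeta)^{-n-s}K(A)
\quad\mbox{for Borel sets }A\subset B_\rho .
\end{equation}
Since $\zeta^2<\alpha\beta$, \eqref{loc2} shows that $\Gamma(z)\in F$ for every
$z\in E\cap B_\rho$, $z\ne0$. If $\Gamma(z)\in B$, then
$(p+q)\cdot z+\beta|z|^2>(1-\zeta)^2|z|^2/(2\alpha)$. As $2\alpha\beta\le\zeta$,
the point $z$ then lies in
\[
B^+=\big\{(p+q)\cdot z>(1-3\zeta)|z|^2/(2\alpha)\big\}.
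\]
This is a tangent ball whose radius $r_+$ satisfies $r/2\le r_+\le(1+C\zeta)r$,
because $|q|\le\zeta|p|$. Set
\[
h=H(E\cup B^+)=\omega_nr_+^{-s}-2K(E\setminus B^+)\le H(E).
\]
The set $E\cup B^+$ misses $B^-$, whose radius is at least $r/4$. Hence $|h|$ and
$K(E\setminus B^+)$ are at most $Cr^{-s}$. We have shown that $\Gamma$ maps
$(E\setminus B^+)\cap B_\rho$, apart from the origin, into $F\setminus B$.
By~\eqref{KGamma},
\[
K(F\setminus B)\ge K(E\setminus B^+)-C(\zeta r^{-s}+\rho^{-s}).
\]
Inserting this in $H(F)=\omega_nr^{-s}-2K(F\setminus B)$ completes the proof.
\end{proof}

The second lemma was used in Lemma~\ref{lemafluct}.

\begin{lema}\label{lemameas}
Let $U\subset\R^n$ be nonempty. A Borel function $X$ on $\Omega$ which depends
only on the restriction of $c$ to $U$ is $\F(U)$-measurable.
\end{lema}

\begin{proof}
Let $\pi(c)\in\Omega$ be the force whose critical radius at $x$ is
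\[
\min\Big\{(\omega_n/c_0)^{1/s},\ \inf_{y\in U}\big(R(y)+\theta|x-y|\big)\Big\}.
\]
The infimum may be taken over a countable dense subset of $U$, so $\pi$ is
$\F(U)$-measurable. Since $\pi(c)=c$ on $U$, we have $X=X\circ\pi$.
\end{proof}

\end{document}
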